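# Dark-state shell potentials for microgravity Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate in a radiofrequency-dressed shell spreads over the whole surface only if the trap is very uniform. In microgravity, uniformity is limited by the amplitude of the rf field, by its orientation relative to the static field, and by the aspect ratio of the shell. Here we show that the first two can be removed from the trap floor without measuring or reshaping the rf field. When the dressing field of an $F=1$ atom is amplitude-modulated, the quadratic Zeeman shift turns a dark state into the bottom of a shell trap. In the rotating-wave approximation, this floor lies exactly on the resonant surface and its energy is exactly independent of the local coupling. We bound the potential uniformly in the coupling, and give a waveform for which the entire potential becomes independent of it. For a 2% spread in coupling, two rf tones reduce the energy variation around the shell from about 100 Hz to about 1 Hz. Finally, we prove that ideal pulsed displacements of the trap also remove the aspect-ratio inhomogeneity, to any accuracy and for any ellipsoid.

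## I. Introduction

Quantum gases on closed surfaces have been a goal of atom trapping since Zobay and Garraway proposed the rf-dressed shell [1]. Lundblad *et al.* [2] modeled such a shell for the orbiting Cold Atom Laboratory (CAL) and identified three inhomogeneities that survive in freefall. These are the aspect ratio of the ellipsoid (A), the changing direction of the static field (B), and the changing rf amplitude (C). The last alone tilts their trap by about $h\times100$ Hz, which is comparable to the energy per atom of the condensate. Ultracold bubbles were later observed in orbit, with coverage that became less uniform as they grew [3]. Recent reviews still identify the rf coupling as the main obstacle [4,5].

The remedies proposed so far rely on better antennas, or on an additional microwave, rf or optical shift whose profile is matched to the error [2,4,5]. A coupling gradient has also been balanced against gravity over part of a shell [6,7]. Other approaches give up rf dressing, either filling the shell with a second species [8,9] or using light at the cost of photon scattering [10]. In this work we construct an rf-dressed shell that needs no matching, because the unknown field profiles drop out of the potential.

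Several ingredients are established. The dark state of a three-level system is known to be insensitive to drive amplitude, and has been used for protected qubits [11], synthetic clock states [12,13] and dark lattices [14]. Dressed potentials have been studied with nonlinear Zeeman shifts [15], several frequencies [16] and time averaging [17]. From magnetic resonance we borrow the rotary echo [18], average Hamiltonians [19], gradient encoding [20] and robust pulses [21]. To our knowledge, the trap obtained by combining them, and the three results below, are new.

## II. Modulated radiofrequency dressing

We consider the $F=1$ manifold of an alkali atom in a Ioffe-Pritchard trap, and express energies as angular frequencies. A single antenna carries a signal of frequency $\omega$ with a real envelope $a(t)$. In the rotating-wave approximation,

$$
\mathcal H=\delta(\mathbf r)F_z+qF_z^2+\Omega(\mathbf r)\,a(t)\,F_x .\tag{1}
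$$

Here $\delta$ is the local Larmor frequency minus $\omega$, and $q>0$ is the quadratic Zeeman shift on the resonant surface $\delta=0$. The $z$ axis lies along the local field, oriented so that $m=+1$ is the trapped state. The $x$ axis absorbs the local phase of the coupling. Inhomogeneities B and C both enter through $\Omega(\mathbf r)$, while A enters through the gradient $\alpha=|\nabla\delta|$.

As in other multifrequency traps [16], the adiabatic potential is a local quasienergy of $\mathcal H$. The conventional shell has $a=1$ and negligible $q$. Its potential $\sqrt{\delta^2+\Omega^2}$ has a floor equal to $\Omega(\mathbf r)$, so every error in the coupling appears in the trap.

Define $|b\rangle,|d\rangle=(|{+1}\rangle\pm|{-1}\rangle)/\sqrt2$. Measuring energy from $q$, we have

$$
\mathcal H=\delta\big(|b\rangle\langle d|+\text{h.c.}\big)-q|0\rangle\langle0|+\Omega a\big(|b\rangle\langle0|+\text{h.c.}\big).\tag{2}
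$$

**Result 1.** *On the resonant surface, $|d\rangle$ is an exact stationary state of zero energy, for every $\Omega$ and every envelope.*

This can be read off Eq. (2). It survives the use of exact Breit-Rabi levels and matrix elements, with the Larmor frequency defined as half the $m=\pm1$ splitting. Both transitions are driven by the same circular component of the field. The ratio of their couplings, and hence the dark combination, therefore depends only on $|\mathbf B|$, which is constant on the surface.

A dark state is not yet a trap. For constant $a=1$, second-order perturbation theory gives it the energy $-q\delta^2/\Omega^2$, which is a ridge. Modulation reverses this sign. Let the envelope have period $T=2\pi/\nu$ and a periodic integral $\theta$, with

$$
\dot\theta=\Omega a,\qquad \theta(-t)=\theta(t),\qquad \theta(t+T/2)=-\theta(t).\tag{3}
$$

Using brackets for time averages, define

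$$
c=\langle\cos\theta\rangle,\qquad s=\langle\sin^2\theta\rangle,\qquad \eta=\frac{2q^2}{\nu(\nu-2q)},
$$

$$
u(c,s)=\sqrt{c^2\delta^2+q^2s^2/4}-qs/2 .\tag{4}
$$

**Result 2.** *Suppose $\nu>2q$ and $s>2\eta$, and put $c_-=\max(|c|-\eta,0)$. For $|\delta|\le q$ the dark level continues to a quasienergy $U$ that is even in $\delta$, analytic in $\delta$ and $\Omega$, and obeys*

$$
u(c_-,s+\eta)-\frac{\eta\delta^2}{q}\;\le\;U\;\le\;u(|c|+\eta,s-\eta)+\frac{\eta\delta^2}{q}.\tag{5}
$$

*If also $c_-^2>\eta(|c|+s)$, then $U>0$ for $0<|\delta|\le q$. The trap floor is then exactly the resonant surface, at exactly zero energy.*

The parameter $\eta$ does not involve $\Omega$, so the drive may be arbitrarily strong.

*Proof.* The periodic transformation $e^{-i\theta F_x}$ removes the drive without changing the quasienergies. It leaves

$$
\tilde{\mathcal H}(\theta)=\delta\big(|b_\theta\rangle\langle d|+\text{h.c.}\big)-q|0_\theta\rangle\langle0_\theta|,\tag{6}
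$$

where $|b_\theta\rangle=\cos\theta|b\rangle+i\sin\theta|0\rangle$ and $|0_\theta\rangle=\cos\theta|0\rangle+i\sin\theta|b\rangle$. The eigenvalues of $\tilde{\mathcal H}$ are $\pm\delta$ and $-q$, so its norm is $q$.

Quasienergies are eigenvalues of $K=D+\tilde{\mathcal H}$, with $D=-i\partial_t$ acting on periodic spinors. By Eq. (3), $K$ commutes with a half-period shift combined with $|0\rangle\to-|0\rangle$. We work in the even sector of this symmetry. There the kernel of $D$ is spanned by the constant spinors $|d\rangle$ and $|b\rangle$, and all other eigenvalues of $D$ have modulus at least $\nu$. Because $\nu>2q$, switching on $\tilde{\mathcal H}$ leaves exactly two eigenvalues of $K$ in $[-q,q]$, counted with multiplicity. Let $U$ be the larger.

Let $\Pi$ project onto the two constant spinors, and set

$$
\Pi'=1-\Pi,\qquad V=\Pi'\tilde{\mathcal H}\Pi,\qquad E=\Pi'(\tilde{\mathcal H}-\epsilon)\Pi' .
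$$

For $|\epsilon|\le q$ we have $\|E\|\le2q<\nu$, so $D+E$ is invertible on the range of $\Pi'$. Eliminating that range shows that $\epsilon$ is an eigenvalue of $K$ precisely when it is an eigenvalue of

$$
\begin{pmatrix}0&c\delta\\ c\delta&-qs\end{pmatrix}+\Sigma(\epsilon),\qquad \Sigma=-V^\dagger(D+E)^{-1}V,\tag{7}
$$

in the basis $(d,b)$. The derivative of $\Sigma$ is $-V^\dagger(D+E)^{-2}V\le0$. Each ordered eigenvalue of Eq. (7) therefore equals $\epsilon$ at most once, and $U$ is the larger eigenvalue of Eq. (7) at $\epsilon=U$.

The range of $V$ consists of even functions of time, which $D^{-1}$ maps to odd functions. Hence $V^\dagger D^{-1}V=0$, and the resolvent identity gives

$$
\Sigma=V^\dagger D^{-1}E\,(D+E)^{-1}V .
$$

The operator between $V^\dagger$ and $V$ has norm at most $2q/[\nu(\nu-2q)]=\eta/q$. Since $\|V|d\rangle\|\le|\delta|$ and $\|V|b\rangle\|\le q$,

$$
|\Sigma_{dd}|\le\eta\delta^2/q,\qquad|\Sigma_{db}|\le\eta|\delta|,\qquad|\Sigma_{bb}|\le\eta q .
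$$

Dropping $\Sigma_{dd}$ moves the larger eigenvalue by at most $|\Sigma_{dd}|$. What remains has the form of Eq. (4), which increases with $|c|$ and decreases with $s$. This proves Eq. (5), and in particular $U=0$ at $\delta=0$.

The lower quasienergy is at most $-q(s-\eta)$, while $U\ge-\eta q$. Thus $U$ is a simple eigenvalue in its sector, and is analytic. It is even because $|d\rangle\to-|d\rangle$ reverses $\delta$. Finally, $u(c,s)\ge c^2\delta^2/(|c\delta|+qs)$, so for $|c|>\eta$

$$
U\ge\left[\frac{c_-^2}{|c|+s}-\eta\right]\frac{\delta^2}{q}.\qquad\blacksquare
$$

For fast modulation the potential is $u(c,s)$. This is a conventional dressed potential with its offset removed, and with a gap $W=qs$ supplied by the quadratic Zeeman shift. Near the floor, for an atom of mass $M$,

$$
U\simeq\kappa\delta^2,\qquad \kappa\xrightarrow{\eta\to0}\frac{c^2}{qs},\qquad\omega_\perp=\alpha\sqrt{2\hbar\kappa/M}.\tag{8}
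$$

## III. Waveforms and apparatus

The coupling can now affect the gas only through the shape of the well. We give two ways to suppress that dependence too.

The simplest signal is a pair of equal tones at $\omega\pm\nu$, for which $\theta=\theta_0\cos\nu t$ with $\theta_0=\Omega/\nu$. Then $c=J_0(\theta_0)$ and $s=[1-J_0(2\theta_0)]/2$. In the fast limit,

$$
\frac{d\ln\omega_\perp}{d\ln\Omega}=-\theta_0\left[\frac{J_1(\theta_0)}{J_0(\theta_0)}+\frac{J_1(2\theta_0)}{1-J_0(2\theta_0)}\right].\tag{9}
$$

This equals $-1.32$ at $\theta_0=1$, where $q\kappa=1.51$. It vanishes at the "magic" value $\theta_0\simeq3.69$, where $q\kappa=0.44$ and $\Delta\omega_\perp/\omega_\perp\simeq-12(\Delta\Omega/\Omega)^2$.

A magic amplitude also exists at finite modulation frequency. For $\nu\ge10q$ we have $\eta\le0.025$, and $s>0.34$ whenever $\theta_0\ge1$. Equation (5) then gives $q\kappa<0.03$ at the first two zeros of $J_0$, and $q\kappa>0.3$ at $\theta_0=3.69$. The analytic function $\kappa(\Omega)$ must have a maximum between those zeros.

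Large variations of $\Omega$ call for a rotary echo. Take $\theta=\Theta(1-8|t|/T)$ for $|t|\le T/8$, the opposite triangle about $t=T/2$, and $\theta=0$ otherwise. The envelope takes only the values $0$ and $\pm1$, and $\Theta=\Omega T/8$. The angle vanishes for half of the cycle and is uniformly distributed on $[-\Theta,\Theta]$ for the other half. Therefore

$$
c=\frac12\Big(1+\frac{\sin\Theta}{\Theta}\Big),\qquad s=\frac14\Big(1-\frac{\sin2\Theta}{2\Theta}\Big).
$$

The logarithmic derivatives of $u$ with respect to $c$ and $s$ are at most 2 and 1 in modulus, and $u(\tfrac12,\tfrac14)\ge\delta^2/3q$. If $\Theta\ge\Theta_1\gg1$ everywhere and $\eta\ll1$, Eq. (5) yields

$$
U=\frac{\sqrt{16\delta^2+q^2}-q}{8}\,\Big[1+O\big(\Theta_1^{-1}+\eta\big)\Big].\tag{10}
$$

The error is uniform in $|\delta|\le q$ and in all couplings above the threshold. In this limit the depth, thickness and gap of the shell contain no information about the antenna.

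As a practical example, take $^{87}$Rb at 7 G, where $\omega/2\pi=4.9$ MHz and $q/2\pi=3.5$ kHz. We choose two tones with $\nu/2\pi=35$ kHz, and aim for $\omega_\perp/2\pi=100$ Hz.

- At $\theta_0=1$, this requires $\Omega/2\pi=35$ kHz and a gradient of 4.5 G/cm. The gap is 1.36 kHz.
- At the magic point, it requires $\Omega/2\pi=129$ kHz and 8.3 G/cm. The gap is 1.26 kHz.

Both cases have $W/\omega_\perp>12$, in keeping with the usual requirement for small Landau-Zener loss [22]. The couplings exceed the 5–10 kHz of Ref. [2], but are comparable to the 86 kHz used in Ref. [7].

Loading can follow the usual sequence. The rf is raised slowly with the carrier just below the trap-bottom resonance, which connects $m=+1$ to the branch $U$. The carrier frequency is then increased to inflate the shell. To reach the magic amplitude one must also cross the first zero of $c$, where confinement briefly disappears but the gap stays open.

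## IV. Ground state & inhomogeneities

A thin condensate moves along the surface in the potential $V_{\rm eff}=U_{\min}+\omega_\perp/2$, up to terms of order $\omega_\perp^2/W$ and $\hbar/MR^2$, where $R$ is the smallest radius of curvature. Table I compares the variation of $V_{\rm eff}$ for a 2% total spread in coupling. This is roughly the spread implied by the 100 Hz tilt and 5 kHz coupling of Ref. [2].

**Table I.** Variation of $V_{\rm eff}/2\pi$ due to inhomogeneities B and C. The last two rows are evaluated from the fast-modulation formulas with $\omega_\perp/2\pi=100$ Hz. The last column is estimated below.

| Shell | Rotating-wave model | Second-order rf shift |
|---|---|---|
| Ref. [2] | about 100 Hz | negligible |
| Conventional $F=1$, gap 1.36 kHz | 27 Hz | negligible |
| Dark state, $\theta_0=1$ | 1.3 Hz | 0.03 Hz |
| Dark state, $\theta_0=3.69$ | 0.06 Hz | 0.4 Hz |

The atom number needed to close the shell falls in proportion. In the quasi-2D Thomas-Fermi approximation the surface density is $(\mu-V_{\rm eff})/g_{2D}$. Here $g_{2D}=\sqrt{8\pi}\,\hbar a_s/M\ell$, with scattering length $a_s$ and $\ell=\sqrt{\hbar/M\omega_\perp}$. A sphere with a linear tilt of total size $\Delta V$ closes at

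$$
N_c=2\pi R^2\Delta V/g_{2D}.
$$

For $R=25\ \mu$m this is about 1400 atoms per hertz of tilt. The conventional shell of equal gap needs about $4\times10^4$ atoms, while the shell at $\theta_0=1$ needs about $2\times10^3$.

Effects outside Eq. (1) can be estimated perturbatively.

- The Bloch-Siegert shift is proportional to $F_z$ at leading order, so it displaces the surface without changing the floor.
- The variation of the quadratic shift across the thickness of the shell adds a slope of order $q/\omega$ in $\delta$. This lowers the floor by less than 0.1 Hz in our examples.
- The rf field has its own second-order Zeeman shift. For linear polarization the dominant scalar part is $-8\langle a^2\rangle\Omega^2/\omega_{\rm hf}$, where $\omega_{\rm hf}$ is the hyperfine splitting. This gives the last column of Table I, and sets the practical limit on stronger driving.
- Spin-changing collisions can remove atoms from $|d\rangle$. In $^{87}$Rb their scattering length is only about half a Bohr radius [23], giving a rate constant of order $10^{-16}$ cm³/s.

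Inhomogeneity A remains, and no potential that depends on position only through $\delta$ can remove it. The transverse ground-state energy would be the lowest eigenvalue of $-(\hbar\alpha^2/2M)\partial_\delta^2+U(\delta)$, which increases strictly with $\alpha$. We need a control that responds to the gradient itself.

Displacing the trap by $\boldsymbol\xi$ provides one. For a harmonic trap it changes $\delta$ by exactly $-\boldsymbol\xi\cdot\nabla\delta$, plus a constant that can be absorbed in the rf phase. A brief displacement therefore applies $\exp[-i(\mathbf k\cdot\nabla\delta)F_z]$, with $\mathbf k$ under experimental control. In the rest of this section we treat these pulses, and rf pulses of adjustable phase, as instantaneous.

**Result 3.** *Fix $0<\Omega_1<\Omega_2$, $0<\alpha_1<\alpha_2$ and $\varepsilon>0$. There is a finite cycle of rf and displacement pulses, depending only on these numbers, with the following property. For all sufficiently short periods, the highest quasienergy differs by at most $\varepsilon q$ from*

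$$
U_*=\frac{\sqrt{\alpha_1^2\rho^2+q^2}-q}{4},\qquad\rho=\frac{\delta}{|\nabla\delta|},\tag{11}
$$

*at every point where $\Omega_1\le\Omega\le\Omega_2$, $\alpha_1\le\alpha\le\alpha_2$ and $|\delta|\le q$.*

To leading order in the shell thickness, $\rho$ is the signed distance from the resonant surface. Equation (11) thus describes the same well at every point of any ellipsoid, with $\omega_\perp=\alpha_1\sqrt{\hbar/4Mq}$ and gap $q/2$. All three inhomogeneities have dropped out.

*Proof.* We first need a $\pi/2$ rotation about $y$ that is accurate for all $\Omega\in[\Omega_1,\Omega_2]$. We recall the argument of Ref. [21]. The rf pulses have generators $\Omega F_x$ and $\Omega F_y$, whose repeated commutators include $\Omega^{2j+1}F_y$ for every $j\ge0$. Odd polynomials approximate the constant $\pi/2$ uniformly on the interval. The Trotter and commutator product formulas converge uniformly there, so a finite pulse sequence gives the rotation to any accuracy. Reversing the sequence with opposite phases gives its inverse.

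Conjugate a displacement pulse and an rf phase jump $\chi$ by this rotation. The result approximates $e^{-i\theta F_x}$ with $\theta=\mathbf k\cdot\nabla\delta+\chi$. Apply this operation, wait for a time $p_jT$, and undo it. Repeat for a finite list $(\mathbf k_j,\chi_j)$ with $\sum_jp_j=1$. The Floquet Hamiltonian is then

$$
\sum_jp_j\tilde{\mathcal H}(\theta_j)+O(q^2T),
$$

up to the arbitrarily small rotation error, with $\tilde{\mathcal H}$ given by Eq. (6).

To choose the list, first draw $\mathbf k=k\hat{\mathbf n}$ at random. Let $\hat{\mathbf n}$ be uniform on the sphere, and let the real number $k$ have the Fejér density $2\sin^2(\alpha_1k/2)/(\pi\alpha_1k^2)$. The Fourier transform of this density is $\max(1-|v|/\alpha_1,0)$. The projection $\hat{\mathbf n}\cdot\nabla\delta$ is uniform on $[-\alpha,\alpha]$, so for every $\alpha\ge\alpha_1$

$$
\langle e^{i\mathbf k\cdot\nabla\delta}\rangle=\frac1{2\alpha}\int_{-\alpha}^{\alpha}\max\Big(1-\frac{|v|}{\alpha_1},0\Big)dv=\frac{\alpha_1}{2\alpha}.\tag{12}
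$$

Independently, let $\chi=0,\pi/2,-\pi/2$ with probabilities $\tfrac12,\tfrac14,\tfrac14$. Then $\langle e^{i\theta}\rangle=\alpha_1/4\alpha$ and $\langle e^{2i\theta}\rangle=0$. Averaging Eq. (6) gives

$$
\langle\tilde{\mathcal H}\rangle=\frac{\alpha_1\rho}{4}\big(|b\rangle\langle d|+\text{h.c.}\big)-\frac q2\big(|b\rangle\langle b|+|0\rangle\langle0|\big),
$$

whose highest eigenvalue is $U_*$.

Truncating the distribution of $\mathbf k$ and replacing the integral by a finite sum reproduces these averages uniformly for $|\nabla\delta|\le\alpha_2$. An eigenvalue of a Hermitian matrix moves by no more than the norm of a perturbation. Making each of the three errors smaller than $\varepsilon q/3$ completes the proof. $\blacksquare$

A much shorter cycle already captures the effect. Hold the six angles $\theta=\pm k\,\partial_i\delta$, with $i=x,y,z$, for equal times. Writing $\zeta=k\alpha$ and $w=\sum_i(\partial_i\delta)^4/\alpha^4\in[\tfrac13,1]$, we find

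$$
c=1-\frac{\zeta^2}{6}+O(\zeta^4),\qquad s=\frac{\zeta^2}{3}\Big[1-\frac{w\zeta^2}{3}+O(\zeta^4)\Big].
$$

Equation (8) then gives

$$
\omega_\perp=\frac1k\sqrt{\frac{6\hbar}{Mq}}\;\Big[1-\frac{(1-w)\zeta^2}{6}+O(\zeta^4)\Big].\tag{13}
$$

For $\zeta\le1/2$ the leading variation is below 3%, whatever the aspect ratio. In the conventional (30, 100, 100) Hz trap of Ref. [2], $\omega_\perp$ varies by a factor of about 3.3. The price is a smaller gap, roughly $q\zeta^2/3$, which calls for a larger bias field.

## V. Future prospects

The two-tone shell is the natural first experiment. It needs atoms in $F=1$, a bias field of several gauss and a stronger signal on a single antenna. Its signature would be a density distribution that no longer tilts with the gradient of the rf field. Together with a nearly isotropic static trap, it should permit closed shells with a few thousand atoms.

The results have definite limits. They concern adiabatic potentials, and we have not calculated nonadiabatic lifetimes. The coupling must not vanish on the shell, so the holes of a dressed quadrupole trap are not cured. Gravity is not compensated. Result 3 assumes ideal pulses, and its accurate cycles are long, so implementations with finite bandwidth remain to be designed.

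Simulations of inflation, now available for conventional CAL potentials [24], could be applied directly to Eq. (4). They would show how slowly a dark-state bubble must be grown to remain in its ground state.
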